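# Valid post-selection inference for label-blind analysts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals that survive every possible selection among $p$ predictors can be wider than conventional intervals by a factor of order $\sqrt p$. We show that this price can be avoided without knowing the selection rule. Call a rule *label-blind* if it ignores the names and order of the predictors, as the standard procedures and significance hunting do. We construct one system of intervals that has finite-sample coverage for all label-blind rules and all coefficient vectors, whenever the design has exchangeable columns. The analyst sees the unperturbed data and may select any linear function of the coefficients. If the design is nearly orthogonal apart from a few factors, the intervals are $O(\sqrt R\log^3p)$ standard errors long, where $R$ counts the clusters of coefficient values. The factor $\sqrt R$ is necessary. In Gaussian designs with $Rp\log^6p\ll n\ll p^2$, an interval of asymptotically conventional length remains valid after any label-blind choice of control variables. Without label-blindness, every procedure must inflate by a factor of order $p/\sqrt n$.

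## 1. Introduction: The problem with the price of universal validity.

Data analysts rarely follow a protocol that was written down in advance. They try several searches, look at plots and change their minds. Berk, Brown, Buja, Zhang and Zhao (2013) therefore asked for inference that is valid after any selection whatever. Their solution, "PoSI," replaces the usual $t$-quantile by a constant that covers all coefficients in all submodels at once. They showed that this constant can grow like $\sqrt p$, the rate of Scheffé's (1959) method for all linear functions. Among the problems they left open was inference tailored to particular selection procedures.

Part of what PoSI insures against is unrealistic. "Any selection rule" includes a rule that has the true coefficient vector written into it, computes the estimation error, and selects the target on which that error is largest. A real search may be opaque and opportunistic, but the standard ones share a simple property: if the predictors are renamed, the result is renamed accordingly. We call such rules label-blind.

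This restriction does nothing for intervals centered at least squares estimates, because significance hunting is label-blind and is the worst case for them. Our main finding is that it changes the order of the problem once intervals may be recentered. Consider $p$ noisy estimates, and an analyst who averages those that look large. The average is biased by up to $\sqrt p$ standard errors. But a label-blind analyst cannot tell signal from noise any better than someone who knows the histogram of the true values, and that histogram can largely be learned from the data. We turn this observation into an exact coverage guarantee (Theorem 3.1), a polylogarithmic bound on length (Theorem 4.1) and lower bounds (Theorem 5.1).

Earlier work has reduced the price of selection in other ways. Conditional inference needs the rule (Lee et al., 2016; Fithian, Sun and Taylor, 2014) and can have infinite expected length (Kivaranovic and Leeb, 2021). Locally simultaneous inference also uses the rule (Zrnic and Fithian, 2024). Splitting and randomization withhold information from the analyst (Rasines and Young, 2023). Universal methods have been extended to model-free regression (Kuchibhotla et al., 2020). For the Gaussian designs studied below, the best bound we know on the PoSI constant is $O(\sqrt{\log p}+p/\sqrt n)$, due to Bachoc, Blanchard and Neuvial (2018).

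The closest ideas come from compound decision theory (Robbins, 1951). Greenshtein and Ritov (2009) and Weinstein (2021) reduce permutation invariant problems to a Bayes problem with a uniform prior on rearrangements. Weinstein includes selected targets and leaves open whether the oracle can then be matched. Bayesian inference is unaffected by selection (Dawid, 1994), and empirical Bayes corrections for selected coordinates appear in Qiu and Hwang (2007) and Efron (2011). Elder (2016) studies adaptive analysis when the analyst has no private knowledge. For empirical Bayes estimation see Brown and Greenshtein (2009), Jiang and Zhang (2009), Han and Niles-Weed (2024), Ignatiadis and Kankanala (2026) and Fan et al. (2026). We know of no earlier result that gives honest intervals of polylogarithmic length for arbitrary contrasts chosen by an undisclosed symmetric rule.

Section 2 sets out the assumptions. Section 3 constructs the intervals and Section 4 bounds their length. Section 5 gives examples and lower bounds, and Section 6 lists what remains unsolved. The longer proofs are in the Appendix.

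## 2. Targets, selection rules and assumptions.

### 2.1. Targets and error estimates.

Let $X$ be an $n\times p$ matrix of rank $p\ge3$ and let $Y\sim N(\mu,\sigma^2I)$. Put $\beta=(X^TX)^{-1}X^T\mu$ and let $\hat\beta$ be its least squares estimate. Our targets are the linear functions $u^T\beta$, with standard errors
$$\operatorname{se}(u)=\hat\sigma\{u^T(X^TX)^{-1}u\}^{1/2}.$$
They include all submodel coefficients. If $X_{j\cdot M}$ is the residual of $X_j$ on the other predictors in a submodel $M\ni j$, then
$$\beta_{j\cdot M}=u_{j\cdot M}^T\beta,\qquad u_{j\cdot M}=X^TX_{j\cdot M}/\|X_{j\cdot M}\|^2 .$$
No submodel is assumed correct.

Let $W$ collect everything available besides $\hat\beta$: residuals, external data and the analyst's random numbers. We assume that $W$ is independent of $\hat\beta$ and that its law is unchanged when the entries of $\beta$ are rearranged. As in Berk et al. (2013), $\hat\sigma$ is a valid error estimate: it is a function of $W$ with $r\hat\sigma^2/\sigma^2\sim\chi^2_r$. The case $r=\infty$ means that $\sigma$ is known.

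### 2.2. Label-blind rules.

A *selection rule* is a measurable map from the data to a list $U$ of at most $N$ vectors $u$. The bound $N$ is fixed in advance. Reporting all coefficients of one selected model requires $N=p$.

**Definition.** A rule is *label-blind* if, for every permutation matrix $\Pi$, its output on $(X\Pi,Y)$ has the same law as $\Pi^T$ times its output on $(X,Y)$.

With ties broken at random, this includes $C_p$, AIC, BIC, stepwise search, the cross-validated lasso, significance hunting and any combination of them. It includes informal judgment applied to anonymized predictors. A label-blind rule may even depend on $\sigma$ and on the unordered true coefficients.

A few labels may be known. Suppose a rule treats predictors $1,\dots,m$ specially and is blind to the other labels. Run it independently for each of the at most $p^m$ assignments of columns to the special roles, and pool the outputs. Relabeling only permutes these runs, so the pooled list is label-blind, and it contains the original output. Thus $m$ named predictors multiply $N$ by at most $p^m$.

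### 2.3. Exchangeable designs.

Blindness has force only if the design does not reveal the labels. In the *exchangeable setting*, $X$ is random, $X\Pi$ has the same law as $X$ for all $\Pi$, and $Y\mid X\sim N(X\beta,\sigma^2I)$. The vector $\beta$ is fixed and arbitrary, and $\hat\sigma^2$ is the residual mean square or is known. Probabilities refer to both $X$ and $Y$.

## 3. Intervals valid for all label-blind rules.

### 3.1. Construction.

Write $L=\log p$ and $\delta=L^{-2}$, and let $\phi_\Sigma$ be the $N(0,\Sigma)$ density. Fix $0<\alpha<1$.

**(1) Standardize.** Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $X^TX$, and put $\lambda_*=(1+\delta)\lambda_p$. Let $J$ project onto the eigenvectors with $\lambda_i>\lambda_*$, and let $k$ be its rank. Put
$$s=\hat\sigma/\sqrt{\lambda_*},\qquad \Sigma_0=\lambda_*(X^TX)^{-1}.$$
Obtain $\Sigma$ from $\Sigma_0$ by raising to 1 all eigenvalues below 1. Then $I\preceq\Sigma\preceq(1+\delta)I$. Draw an independent $\zeta\sim N(0,\Sigma-\Sigma_0)$, which vanishes if $k=0$, and set
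$$b=\hat\beta/s+\zeta,\qquad\theta=\beta/s,\qquad V=\Sigma-I/2 .$$

**(2) Calibrate.** The variables
$$\Lambda=\log\frac{\phi_{(\sigma^2/\hat\sigma^2)\Sigma_0}(b-\zeta-\theta)}{\phi_\Sigma(b-\theta)},\qquad T=\max\{\|b-\theta\|_\infty,\|\Sigma^{-1}(b-\theta)\|_\infty\}$$
have laws that do not depend on $(\beta,\sigma)$. Let $A$ and $t$ be their upper $\min(\alpha,1/p)/8$ quantiles, and put $\rho=2t+2\sqrt L$.

**(3) Form a posterior.** Use the grid $h\mathbb Z$ with $h=L^{-1/2}$. For $z\in\mathbb R^p$, let $S(z,x)$ be the set of grid points within distance $x$ of some coordinate of $z$. For $\xi\in(h\mathbb Z)^p$ let
$$\nu(\xi)=1/(\text{number of distinct rearrangements of }\xi).$$
This is the Bose–Einstein measure, which gives mass one to each histogram. Define
$$Q_b(\xi)=\frac{\nu(\xi)\phi_V(b-\xi)}{q(b)},\qquad\xi\in S(b,\rho)^p,$$
where $q(b)$ is the normalizing constant. Put $\xi^*=b+\Sigma V^{-1}(\xi-b)$.

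**(4) Take extreme quantiles.** Set
$$\varepsilon(b)=\frac{\alpha}{6Ne^A(p+1)^{|S(b,3\rho)|}}.$$
Let $\ell_+(u)$ be the smallest $x$ with $Q_b(u^T\xi^*>x)\le\varepsilon(b)$, and let $\ell_-(u)=-\ell_+(-u)$. With $u'=(I-J)u$, define
$$\operatorname{CI}(u)=u^TJ\hat\beta+s\,[\ell_-(u'),\ell_+(u')]+[-1,1]\cdot\{K_{\rm Sch}\operatorname{se}(Ju)+2\operatorname{se}(u')\}.\tag{3.1}$$
Here $K_{\rm Sch}=(kF_{k,r,1-\alpha/4})^{1/2}$ is Scheffé's constant in $k$ dimensions, taken as zero if $k=0$.

Thus the $k$ dominant directions receive Scheffé protection. The remaining directions receive a credible interval whose level is corrected for the number of histograms.

### 3.2. Coverage guarantees.

The basic guarantee holds for every fixed design and every rule.

**Theorem 3.1.** *Fix $X$, $\beta$, $\sigma$ and any selection rule. If the coefficient vector is $\Pi\beta$, with $\Pi$ a uniformly random permutation, then*
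$$\mathbf P[u^T\Pi\beta\in\operatorname{CI}(u)\ \ \forall u\in U]\ge1-\alpha .$$

The proof is in Appendix A.2. Under symmetry the averaging can be removed.

**Corollary 3.1.** *In the exchangeable setting, for every $\beta$, $\sigma$ and every label-blind rule,*
$$\mathbf P[u^T\beta\in\operatorname{CI}(u)\ \ \forall u\in U]\ge1-\alpha .$$

*Proof.* Replacing $(X,\beta)$ by $(X\Pi,\Pi^T\beta)$ leaves $Y$ unchanged. It relabels the rule's output and the construction (3.1) in the same way, so it preserves the coverage probability. Since $X\Pi$ has the law of $X$, coverage is the same at $\beta$ and at $\Pi^T\beta$. Average over $\Pi$ and apply Theorem 3.1 given $X$. ∎

The method behind Theorem 3.1 is to dominate all exchangeable laws by one measure and to pay for the domination in the confidence level. This device is known from the method of types and from quantum information theory (Christandl, König and Renner, 2009; Christandl and Renner, 2012). It is related to max-information (Dwork et al., 2015). Here the parameter is continuous and must not be rounded. We discretize instead a latent vector $\xi$ that lies halfway along the noise between $\theta$ and $b$.

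## 4. The length of the intervals.

Two quantities govern the length. The first is
$$R=\text{the least number of intervals of length }\sigma\sqrt{L/\lambda_p}\text{ that cover }\{\beta_1,\dots,\beta_p\}.$$
If all coefficients are $O(\sqrt{\log p})$ in units of $\sigma/\sqrt{\lambda_p}$, then $R=O(1)$, with no sparsity needed. Each further coefficient of arbitrary size adds at most one to $R$. The second quantity is
$$d(X)=\sum_{i:\lambda_i>\lambda_*}\log(e\lambda_i/\lambda_*),$$
which measures the part of the spectrum that is not flat.

**Theorem 4.1.** *There is an absolute constant $C$ with the following property. Suppose $r\ge p$ and $\alpha\ge1/p$. In the setting of Theorem 3.1, and for every $\beta$ in the exchangeable setting, with probability at least $1-C/p$,*
$$|\operatorname{CI}(u)|\le CL^2\{RL^2+d(X)+\log N\}^{1/2}\operatorname{se}(u)\qquad\text{for all }u\in\mathbb R^p .$$

The proof is in Appendices A.3 and A.4. If $d(X)+\log N=O(L^2)$, the length is $O(\sqrt R\log^3p)$ standard errors. The procedure does not need to know $R$, and its validity does not depend on $R$ or $d(X)$ being small.

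The difficulty is that the posterior must concentrate in all directions at once, around a common center, down to the tiny level $\varepsilon(b)$. A posterior with independent coordinates would do so. But the coordinates of $b$ are correlated, and the histogram is unknown. We handle both by passing to a slightly less noisy observation with independent errors, whose posterior is strongly log-concave. This splitting follows Bauerschmidt and Bodineau (2019).

## 5. Illustrative examples and asymptotic results.

We use the following fact (Davidson and Szarek, 2001). With probability at least $1-2e^{-p/2}$, all singular values of an $n\times p$ standard Gaussian matrix lie within $2\sqrt p$ of $\sqrt n$. For the Gaussian designs below we compute $R$ with $n$ in place of $\lambda_p$. With probability tending to one, this changes $R$ by at most a factor of two.

### 5.1. Example 1: One-way layouts and factor designs.

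A balanced, completely randomized experiment with $p$ treatments and at least two replicates has exchangeable columns, $r\ge p$ and $d(X)=0$. Any contrast suggested by the data in a label-blind way is therefore covered by an interval of $O(\sqrt R\log^3p)$ standard errors. Scheffé's method needs order $\sqrt p$.

Strongly correlated predictors are also allowed. Let $\Phi$ be a $p\times k_0$ matrix of loadings with exchangeable rows, and let $X=Z(I+\Phi\Phi^T)^{1/2}$ for an independent standard Gaussian $Z$. Equicorrelated predictors are a special case with $k_0=1$. We have $\|Xv\|=\|Zv\|$ on a subspace of codimension $k_0$, and the least singular value of $X$ is at least that of $Z$. Hence, for $n\ge200pL^4$,
$$d(X)\le k_0\log\{e(1+\|\Phi\|^2)\}$$
with probability at least $1-2e^{-p/2}$. A fixed number of factors of polynomial strength leaves the rate unchanged.

### 5.2. Example 2: Choosing controls at no cost.

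Let $X$ have independent $N(0,1)$ entries. Fix $\alpha$, let $p>1/\alpha$, and put $\alpha'=\alpha-1/p$. Compute (3.1) at level $1/p$ with $N=p$. For a constant $c$, define
$$I_{j\cdot M}(c)=[\hat\beta_j\pm c\operatorname{se}(e_j)]+\operatorname{CI}(u_{j\cdot M}-e_j).$$
The first term is the ordinary full-model interval. The second covers the change in the coefficient caused by dropping predictors.

**Corollary 5.1.** *Suppose $p\to\infty$ and $Rp\log^6p=o(n)$.*

*(a) Let $\hat M\ni1$ be chosen by any rule that is blind to the labels $2,\dots,p$. Then $I_{1\cdot\hat M}(t_{r,1-\alpha'/2})$ covers $\beta_{1\cdot\hat M}$ with probability at least $1-\alpha$. Its half-length is $\{z_{1-\alpha/2}+o_P(1)\}\operatorname{se}(u_{1\cdot\hat M})$.*

*(b) Let $\hat M$ be label-blind. Then the intervals $I_{j\cdot\hat M}(t_{r,1-\alpha'/(2p)})$, $j\in\hat M$, cover simultaneously with probability at least $1-\alpha$. Their half-lengths are $\{1+o_P(1)\}\sqrt{2\log p}$ standard errors.*

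The proof is in Appendix A.5. In (a), specification search costs nothing to first order. In (b), the constant is that of an orthogonal design, the smallest possible for PoSI over all submodels.

### 5.3. Example 3: A design on which PoSI is close to Scheffé.

In Section 6.2 of Berk et al. (2013), $Y\in\mathbb R^p$, $\sigma$ is known, the controls are $e_1,\dots,e_{p-1}$, and the primary predictor is equally correlated with all of them. The constant for the primary coefficient can reach about $0.6363\sqrt p$.

Write the selected target as $l^T\mu=l_p\mu_p+l_{-p}^T\mu_{-p}$. Cover $\mu_p$ conventionally at level $\alpha/2$. Cover the second term by (3.1) at level $\alpha/2$, using the identity design and putting $Y_p$ into $W$.

If the rule commutes with permutations of the controls, the laws of coverage and length are unchanged by rearranging $\mu_{-p}$. Theorems 3.1 and 4.1 then apply at every $\mu$. The length is $O(\sqrt R\log^3p)$ standard errors, with $R$ computed from $\mu_{-p}$.

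### 5.4. What cannot be improved.

The next theorem shows that recentering and blindness are both needed, and that the dependence on $R$ is correct.

**Theorem 5.1.** *Let $X$ have independent $N(0,1)$ entries, let $\sigma=1$ be known and $\alpha\le1/10$, and let $p\to\infty$ with $n/p\to\infty$.*

*(a) At $\beta=0$, the rule that chooses $M\ni1$ to maximize the absolute $t$-statistic of predictor 1 attains at least $\{1/\pi-o_P(1)\}p/\sqrt n$. This rule is blind to the labels $2,\dots,p$.*

*(b) Suppose intervals $I(M)$ cover $\beta_{1\cdot\hat M}$ with probability at least $1-\alpha$ for all $\beta$ and all randomized rules $\hat M\ni1$. For large $p$ there is a $\beta$ with $R\le4$ at which, with probability above $1/2$, some $I(M)$ is at least $p/(4\sqrt n)$ standard errors long.*

*(c) Suppose intervals $I(u)$ have coverage at least $1-\alpha$ for all $\beta$ and all label-blind rules with $N=1$. For large $p$ and any $1\le m<p$, there is a $\beta$ with $R\le m+1$ at which, with probability above $1/2$, some $I(u)$ is at least $\sqrt m/11$ standard errors long.*

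The proof is in Appendix A.6. By (a), the PoSI constant in Example 2 is at least of order $p/\sqrt n$, which diverges when $n=o(p^2)$. By (b), no recentering removes this cost if all rules are allowed. By (c) and Theorem 4.1, when $n\ge200pL^4$ and $R\ge2$ the minimax inflation for one label-blind target is $\sqrt R$, up to a factor $O(\log^3p)$.

## 6. Summary and discussion.

In the designs studied here, the polynomial price of universal validity is the price of an analyst who knows which coefficient belongs to which predictor. For analysts who do not, it is replaced by the square root of the number of coefficient clusters and a power of $\log p$. No disclosure of the rule is needed.

The result has limits, and several problems are not solved here.

- Corollary 3.1 averages over an exchangeable design. For an arbitrary fixed design we have only the guarantee of Theorem 3.1, averaged over rearrangements of $\beta$. We do not determine the worst-case PoSI constant, or the best length for a known rule on an arbitrary fixed design.
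- If the spectrum of $X^TX$ is spread out, as in Gaussian designs with $n\asymp p$, the intervals remain valid but Theorem 4.1 does not improve on Scheffé. Intersecting (3.1) with the PoSI interval, each at level $\alpha/2$, protects against this case.
- The constants in the length bound are very large, and we do not give an efficient algorithm for the quantiles of $Q_b$. The results establish what is statistically possible. They are not yet a practical method.
- The exact power of $\log p$ is open.

## Appendix: Proofs

Throughout, $C$ denotes absolute constants that may change from line to line.

### A.1. Two lemmas on domination.

The first lemma is a standard fact about lattice Gaussians (compare Micciancio and Regev, 2007).

**Lemma A.1.** *If $\Omega\succeq I/4$ and $c\in\mathbb R^p$, then $\sum_{\xi\in(h\mathbb Z)^p}h^p\phi_\Omega(\xi-c)\in[0.97,1.03]$. The law on the grid proportional to $\phi_\Omega(\xi-c)$ satisfies*
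$$\mathbf E\,e^{v^T(\xi-c)}\le1.07\,e^{v^T\Omega v/2}.$$

*Proof.* By Poisson summation, the sum differs from 1 by at most
$$\sum_{j\in\mathbb Z^p\setminus0}e^{-2\pi^2j^T\Omega j/h^2}\le\Big(1+2\sum_{i\ge1}p^{-\pi^2i^2/2}\Big)^p-1\le0.03 .$$
The moment generating function equals $e^{v^T\Omega v/2}$ times the ratio of the sums with centers $c+\Omega v$ and $c$. ∎

Work in the setting of Theorem 3.1, and let $\mathcal T=\{\Lambda\le A,\ T\le t\}$. Then $\mathbf P(\mathcal T^c)\le\min(\alpha,1/p)/4$.

Now condition on $(W,\zeta)$. The vector $\theta$ is a uniform rearrangement of a fixed vector $\theta_0$, with law $\pi$, say. The list $U$ is a function of $b$. On $\mathcal T$, the density of $(\theta,b)$ is at most $e^A\pi(\theta)\phi_\Sigma(b-\theta)$.

Let $S=S(\theta_0,2\rho)$. Let $\mathcal B$ be the set of $b$ within sup-distance $\rho$ of some rearrangement of $\theta_0$. On $\mathcal T$ we have $b\in\mathcal B$, and for $b\in\mathcal B$,
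$$S(b,\rho)\subset S\subset S(b,3\rho)\subset S(\theta_0,4\rho).\tag{A.1}$$

Completing the square gives
$$\phi_{I/2}(\xi-\theta)\phi_V(b-\xi)=\phi_\Sigma(b-\theta)\phi_\Omega(\xi-c),\tag{A.2}$$
where $c=\theta+\frac12\Sigma^{-1}(b-\theta)$ and $\Omega=\frac12V\Sigma^{-1}$. Note that $I/4\preceq\Omega\preceq I/2$. Let $D_{\theta,b}$ be the grid law of Lemma A.1 with these parameters.

On $\mathcal T$ we have $\|c-b\|_\infty\le2t$. Lemma A.1 gives $D_{\theta,b}(\|\xi-c\|_\infty>2\sqrt L)\le2.14p^{-3}$. Therefore, on $\mathcal T$,
$$D_{\theta,b}\{S(b,\rho)^p\}\ge0.92.\tag{A.3}$$

Also $\xi^*-\theta=\Sigma V^{-1}(\xi-c)$, and $\Sigma V^{-1}\Omega V^{-1}\Sigma=\frac12\Sigma V^{-1}\preceq\Sigma$. Writing $\|u\|_\Sigma^2=u^T\Sigma u$, we get for every $u$
$$D_{\theta,b}\{u^T(\xi^*-\theta)>2\|u\|_\Sigma\}\le1.07e^{-2}<0.15.\tag{A.4}$$

**Lemma A.2.** *Let $\mathcal A$ be an event determined by $(\theta,b)$. Let $\Xi(b)\subset S(b,\rho)^p$ satisfy $D_{\theta,b}\{\Xi(b)\}\ge3/4$ on $\mathcal T\cap\mathcal A$. Then*
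$$\mathbf P(\mathcal T\cap\mathcal A\mid W,\zeta)\le\tfrac32e^A\int_{\mathcal B}q(b)\,Q_b\{\Xi(b)\}\,db .$$
*In particular, for any function $\psi\ge0$ and any $x>0$,*
$$\mathbf P\{\mathcal T,\ \psi(b)>xq(b)\mid W,\zeta\}\le\tfrac32e^Ax^{-1}\int_{\mathcal B}\psi.\tag{A.5}$$

*Proof.* The measure $\pi^\sharp(\xi)=\sum_\theta\pi(\theta)h^p\phi_{I/2}(\xi-\theta)$ is exchangeable and has mass at most $1.03$. It gives equal mass to the $1/\nu(\xi)$ rearrangements of $\xi$, so $\pi^\sharp\le1.03\nu$. By (A.2) and Lemma A.1,
$$\sum_\theta\pi(\theta)\phi_\Sigma(b-\theta)D_{\theta,b}(\xi)\le1.07\,\nu(\xi)\phi_V(b-\xi).$$
Sum over $\xi\in\Xi(b)$, integrate over $\mathcal B$, and use $1.07\cdot\frac43\le\frac32$. This proves the first claim.

For (A.5), take $\Xi(b)=S(b,\rho)^p$ where $\psi(b)>xq(b)$, and $\Xi(b)=\emptyset$ elsewhere. The hypothesis holds by (A.3). ∎

### A.2. Proof of Theorem 3.1.

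Scheffé's bound covers all the components in the range of $J$, except with probability $\alpha/4$. We have $\operatorname{se}(u')=s\|u'\|_\Sigma$. So it remains to bound the probability of the event $\mathcal A$ that, for some $u\in U$,
$$u'^T\theta\notin[\ell_-(u')-2\|u'\|_\Sigma,\ \ell_+(u')+2\|u'\|_\Sigma].$$

Let $\Xi(b)$ be the set of $\xi\in S(b,\rho)^p$ for which $u'^T\xi^*\notin[\ell_-(u'),\ell_+(u')]$ for some $u\in U$. Then $Q_b\{\Xi(b)\}\le2N\varepsilon(b)$. On $\mathcal T\cap\mathcal A$, (A.3) and (A.4) give $D_{\theta,b}\{\Xi(b)\}\ge0.77$.

By (A.1), $\int_{\mathcal B}q\le\nu(S^p)$. This is the number of histograms on $S$, which is at most $(p+1)^{|S|}$. Also by (A.1), on $\mathcal B$,
$$\varepsilon(b)\le\frac{\alpha}{6Ne^A(p+1)^{|S|}}.$$
Lemma A.2 now gives $\mathbf P(\mathcal T\cap\mathcal A)\le\alpha/2$. The three error probabilities add to at most $\alpha$. ∎

### A.3. A lemma on Gaussian mixtures.

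In this and the next subsection we may assume that $p$ exceeds any given absolute constant. For smaller $p$, Theorem 4.1 is vacuous once $C$ is large.

Put $a=\frac12-\delta\ge\frac14$ and $\eta=p^{-3}$. For a probability measure $G$ on $\mathbb R$, define
$$f_G=G*\phi_a,\qquad\bar f_G=f_G+\eta,\qquad g_G=f_G*\phi_{2\delta}.$$
Part (i) below follows an argument of Jiang and Zhang (2009). Part (ii) says that closeness of two mixtures survives the removal of a little noise.

**Lemma A.3.** *(i) $|(\log\bar f_G)'|\le5\sqrt L$ and $(\log\bar f_G)''\le24L$.*

*(ii) Let $G_1,G_2$ have at most $p$ atoms each, and let $H^2=\int(\sqrt{g_{G_1}}-\sqrt{g_{G_2}})^2$. Then*
$$\int f_{G_1}\,(f_{G_1}/\bar f_{G_2})^{1/L}\le1+CLH^2+C/p .$$

*Proof.* (i) Write $f=f_G$, which is less than 1. For the posterior of $\xi\sim G$ given $y\sim N(\xi,a)$, we have $\mathbf E[e^{(y-\xi)^2/(2a)}\mid y]\le1/f(y)$. Jensen's inequality gives $\mathbf E[(y-\xi)^2\mid y]\le2a\log(1/f)$. Hence
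$$|f'|\le f\sqrt{8\log(1/f)},\qquad f''\le8f\log(1/f).$$
Considering $f\ge\eta$ and $f<\eta$ separately, these are at most $5\sqrt L\,\bar f$ and $24L\bar f$.

(ii) Abbreviate $f_i=f_{G_i}$ and $g_i=g_{G_i}$. Put $\Delta=f_1-f_2$, $w=\bar f_1+\bar f_2$ and $\tau=5\sqrt L$. We first show that
$$\int\Delta^2/w\le CLH^2+Cp^{-3}.\tag{A.6}$$

By (i), $w(y+x)\le e^{\tau|x|}w(y)$. Since $\tau^2\delta\le C$, this gives $g_1+g_2\le Cw$. Therefore
$$\int(g_1-g_2)^2/w\le CH^2.$$

Let $\chi=1_{[-10L,10L]}*\phi_L$, and let $\kappa$ be the kernel with Fourier transform $e^{\delta\omega^2}\chi(\omega)$. The function $\chi$ is entire and satisfies $|\chi(\omega\pm i\tau)|\le e^{\tau^2/(2L)}\chi(\omega)$. Because $\delta=L^{-2}$, we also have $\int e^{\delta\omega^2}\chi(\omega)\,d\omega\le CL$. Shifting the contour in the inversion formula gives
$$|\kappa(x)|\le CLe^{-\tau|x|}.$$
Thus $\int|\kappa(x)|e^{\tau|x|/2}dx\le C\sqrt L$. Young's inequality, applied to $|g_1-g_2|/\sqrt w$, yields
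$$\int\{\kappa*(g_1-g_2)\}^2/w\le CLH^2 .$$

The remainder $\Delta-\kappa*(g_1-g_2)$ has Fourier transform bounded in modulus by $2\{1-\chi(\omega)\}e^{-\omega^2/8}$. For $|\omega|\le5L$ we have $1-\chi\le2p^{-12}$, and beyond $5L$ the Gaussian factor is smaller still. So the remainder has squared $L^2$ norm at most $Cp^{-6}$. Since $w\ge\eta$, (A.6) follows.

Now let $x=f_1/\bar f_2$, so that $x\le p^3$ and $x^{1/L}\le e^3$. We claim that, pointwise,
$$f_1(x^{1/L}-1)\le\Delta/L+\min(f_2,\eta)+C\Delta^2/w.\tag{A.7}$$
If $x>2$, then $\Delta\ge f_1/2$ and $w\le2f_1$, so the last term suffices. If $x\le2$, then $w\le4\bar f_2$, and concavity gives
$$f_1(x^{1/L}-1)\le\frac{f_1\Delta}{L\bar f_2}=\frac1L\Big(\Delta+\frac{\Delta^2}{\bar f_2}-\frac{\eta\Delta}{\bar f_2}\Big).$$
Here $-\eta\Delta/\bar f_2\le\min(f_2,\eta)$, which proves (A.7).

Finally, $\int\Delta=0$ and $\int\min(f_2,\eta)\le p\int\min(\phi_a,\eta)\le C/p$. Integrate (A.7) and use (A.6). ∎

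### A.4. Proof of Theorem 4.1.

The event in the theorem is invariant under relabeling. By the argument of Corollary 3.1, it suffices to treat a fixed design and a random rearrangement.

*Step 1: The constants.* Let $F=\|X(\hat\beta-\beta)\|^2/(p\hat\sigma^2)\sim F_{p,r}$ and $F_0=F\hat\sigma^2/\sigma^2$. The part of $\Lambda$ due to replacing $\sigma$ by $\hat\sigma$ equals
$$\tfrac p2\{(F-1-\log F)-(F_0-1-\log F_0)\}.$$
The remaining part involves only the range of $J$. Hence
$$\Lambda\le\tfrac p2(F-1-\log F)+\tfrac12d(X)+\tfrac12\|J(b-\theta)\|^2 .$$
Since $r\ge p$ and $\alpha\ge1/p$, Gaussian and chi-square tail bounds give
$$A\le C\{L+d(X)\},\qquad\rho\le C\sqrt L,\qquad K_{\rm Sch}^2\le C(k+L).$$
They also give $\sigma/\hat\sigma\le2$, except with probability $C/p$. Condition on $(W,\zeta)$ for which this holds. Then $|S(\theta_0,4\rho)|\le CRL$.

Put $B=C_1\{RL^2+d(X)+\log N\}$. By (A.1), a large absolute $C_1$ ensures that
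$$(p+1)^{|S|}\le e^B,\qquad pe^A\le e^B,\qquad\varepsilon(b)\ge4e^{-B}\ \text{ on }\mathcal B.$$

*Step 2: An intermediate observation.* Let $D=V-aI$, so that $\delta I\preceq D\preceq2\delta I$. Define a measure $\mathbb Q$ on triples $(\xi,y,b)$, with $\xi\in S^p$, by the density
$$\nu(\xi)\,\phi_{aI}(y-\xi)\,\phi_D(b-y).$$

Let $\mathcal G$ be the set of empirical distributions of vectors in $S^p$, so $|\mathcal G|\le e^B$. Let $P_G$ be defined like $\mathbb Q$, with $G^{\otimes p}$ in place of $\nu$. Let $m_G$ be its density for $b$.

An i.i.d. sample of size $p$ from $G\in\mathcal G$ has empirical distribution $G$ with probability at least $(p+1)^{-|S|}$ (Cover and Thomas, 2006, Theorem 11.1.4). So on the vectors $\xi$ with empirical distribution $G$, we have $\mathbb Q\le e^BP_G$.

*Step 3: Comparison with one product model.* Let $\hat G=\hat G(b)$ maximize $m_G(b)$ over $\mathcal G$, and put $B_1=C_2L^2B$. We claim that, for a large absolute $C_2$ and all $G,G'\in\mathcal G$,
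$$P_G\Big\{\hat G=G',\ \prod_jf_G(y_j)>e^{B_1}\prod_j\bar f_{G'}(y_j)\Big\}\le e^{-6B}.\tag{A.8}$$
Let $H$ be the Hellinger distance between $g_G$ and $g_{G'}$, as in Lemma A.3.

Suppose first that $pH^2\ge12B$. Adding independent $N(0,2\delta I-D)$ noise to $b$ turns $m_G$ into $g_G^{\otimes p}$, and can only increase the Hellinger affinity. Hence
$$P_G(\hat G=G')\le\int\sqrt{m_Gm_{G'}}\le e^{-pH^2/2}\le e^{-6B}.$$

Suppose next that $pH^2<12B$. Under $P_G$ the $y_j$ are independent with density $f_G$. Markov's inequality with exponent $1/L$ and Lemma A.3(ii) bound the probability in (A.8) by $\exp(-B_1/L+CLB)$. This proves (A.8).

Let $\mathcal E$ be the set of triples for which $\prod_jf_G(y_j)>e^{B_1}\prod_j\bar f_{\hat G}(y_j)$, where $G$ is the empirical distribution of $\xi$. Summing (A.8) over $G$ and $G'$ gives $\mathbb Q(\mathcal E)\le e^{-3B}$. Let $\psi(b)$ be the $b$-density of $\mathbb Q$ restricted to $\mathcal E$.

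Outside $\mathcal E$, the $(y,b)$-density of $\mathbb Q$ is at most
$$e^{B_1+2B}\prod_j\bar f_{\hat G}(y_j)\,\phi_D(b-y)=e^{B_1+2B}\,\bar m_{\hat G}(b)\,\bar P_b(y).$$
Here $\bar m_G(b)=\int\prod_j\bar f_G(y_j)\phi_D(b-y)\,dy$, and the display defines the probability density $\bar P_b$.

*Step 4: Passing to the true law.* The set $\mathcal B$ lies in $\mathcal I^p$ for a set $\mathcal I\subset\mathbb R$ of length at most $2p\rho$. Expanding the product $\prod_j(f_G+\eta)$ gives
$$\int_{\mathcal B}\bar m_G\le(1+2p\rho\eta)^p\le C.$$
Hence $\int_{\mathcal B}\bar m_{\hat G}\le Ce^B$. Apply (A.5) twice. Except with probability $C/p$, the event $\mathcal T$ holds and
$$\psi(b)\le e^{-B}q(b),\qquad\bar m_{\hat G}(b)\le e^{2B}q(b).$$

Fix such a $b$. Extend $Q_b$ to $(\xi,y)$, using the conditional law of $y$ given $(\xi,b)$ under $\mathbb Q$. Since $S(b,\rho)\subset S$, every Borel set $\mathcal Y$ satisfies
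$$Q_b(y\in\mathcal Y)\le e^{-B}+e^{B_1+4B}\,\bar P_b(\mathcal Y).\tag{A.9}$$

*Step 5: Concentration.* By Lemma A.3(i),
$$-\nabla^2\log\bar P_b\succeq\{1/(2\delta)-24L\}I\succeq I/(4\delta).$$
The inequality of Brascamp and Lieb (1976) says that a density with $-\nabla^2\log\succeq I/(4\delta)$ has covariance at most $4\delta I$. It applies to every exponential tilt of $\bar P_b$. So, with $\bar y$ the mean of $\bar P_b$,
$$\bar P_b\{v^T(y-\bar y)>x\|v\|\}\le e^{-x^2/(8\delta)}\qquad\text{for all }v\text{ and all }x>0 .$$

Given $(\xi,b)$, the vector $y$ is Gaussian with mean $b+DV^{-1}(\xi-b)$. For any $u$, put $v=D^{-1}\Sigma u$, so that $\|v\|\le2\|u\|_\Sigma/\delta$. Then $v^T(y-b)$ is conditionally symmetric about $u^T(\xi^*-b)$. Taking $x^2=8\delta(B_1+5B)$ in (A.9), we obtain
$$Q_b\{u^T(\xi^*-b)>v^T(\bar y-b)+x\|v\|\}\le2\,Q_b\{v^T(y-\bar y)>x\|v\|\}\le4e^{-B}\le\varepsilon(b).$$
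The same holds for $-u$. Therefore, for all $u$ at once,
$$\ell_+(u)-\ell_-(u)\le2x\|v\|\le C\sqrt{B_1/\delta}\,\|u\|_\Sigma\le CL^2\sqrt B\,\|u\|_\Sigma .$$

Apply this to $u'$. Both $s\|u'\|_\Sigma=\operatorname{se}(u')$ and $\operatorname{se}(Ju)$ are at most $\operatorname{se}(u)$, and $K_{\rm Sch}^2\le CB$. The theorem follows from (3.1). ∎

### A.5. Proof of Corollary 5.1.

The vectors $u_{j\cdot\hat M}-e_j$ belong to a label-blind list of size at most $p$. In case (a) this uses the pooling of Section 2.2. Coverage follows from Corollary 3.1 and a union bound with the full-model $t$-intervals.

Write $X^TX/n=I+E$, so that $\|E\|=O_P(\sqrt{p/n})$. The vector $u_{j\cdot M}$ agrees with $e_j$ on $M$, and equals $E_{M^cM}(I+E_{MM})^{-1}e_j$ on $M^c$. When $\|E\|\le1/2$, it follows for all $j\in M$ that
$$\|u_{j\cdot M}-e_j\|\le2\|E\|,\qquad\|(u_{j\cdot M})_{M^c}-E_{M^cj}\|\le2\|E\|^2.\tag{A.10}$$
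In particular $\operatorname{se}(e_j)$ and $\operatorname{se}(u_{j\cdot M})$ both equal $\{1+o_P(1)\}\sigma/\sqrt n$, uniformly in $j$ and $M$.

With probability tending to one, $d(X)=0$. By Theorem 4.1 and (A.10), the second term of $I_{j\cdot M}$ then has length
$$O_P(\sqrt R\,L^3\sqrt{p/n})\,\sigma/\sqrt n=o_P(\sigma/\sqrt n).$$
The stated half-lengths are those of the first term. ∎

### A.6. Proof of Theorem 5.1.

Let $g\sim N(0,I_p)$ be independent of $X$, and let $\Psi=\Psi(X)$ satisfy $\|\Psi-I\|=o_P(1)$. Let $M_+$ omit the predictors $i\ne1$ with $E_{i1}g_i>0$, and let $M_-$ omit those with $E_{i1}g_i<0$. By (A.10) and the law of large numbers,
$$(u_{1\cdot M_+}-u_{1\cdot M_-})^T\Psi g=\sum_{i\ne1}|E_{i1}g_i|+o_P(p/\sqrt n)=\{2/\pi+o_P(1)\}p/\sqrt n .$$
Therefore
$$\max_{M\ni1}|u_{1\cdot M}^T\Psi g|\ge\{1/\pi-o_P(1)\}p/\sqrt n.\tag{A.11}$$
Part (a) follows on writing $\sqrt n\hat\beta=\Psi g$.

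For (b) and (c), draw $\beta$ from a prior, and draw $\beta'$ from the posterior given the data. The pair $(\beta,\beta')$ is exchangeable given the data. Choose a target $u$ by a recipe that is symmetric in $\beta$ and $\beta'$.

For fixed $\beta$ this is a randomized selection rule, because $\beta'$ can be simulated from the data. If the intervals are valid for that rule, the selected interval covers $u^T\beta$ with probability at least $1-\alpha$. By symmetry the same holds for $u^T\beta'$. So with probability at least $1-2\alpha$, its length is at least $|u^T(\beta-\beta')|$.

(b) Take the prior $N(0,I/n)$, under which $R\le4$ with probability tending to one. Given $X$,
$$\beta-\beta'\sim N\{0,\,2(X^TX+nI)^{-1}\}.$$
Thus $\sqrt n(\beta-\beta')=\Psi g$ with $\Psi$ as above. Choose $M$ to maximize $|u_{1\cdot M}^T(\beta-\beta')|$, and apply (A.11). The length bound holds with probability at least $0.8-o(1)$ on average over the prior. Hence it holds with probability above $1/2$ at some $\beta$ with $R\le4$.

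(c) Take $\beta_j\sim N(20j\sqrt{L/n},\,1/n)$ independently for $j\le m$, and $\beta_j=0$ for $j>m$. Then $R\le m+1$. Choose $u=\pm(\beta-\beta')$ with a random sign.

This rule can be imitated by a label-blind one that knows only the values $\beta_1,\dots,\beta_m$. The imitation assigns these values, in increasing order, to the positions of the $m$ largest entries of $\hat\beta$. It simulates $\beta'$ as if those positions were the true ones. The positions are correct with probability tending to one, so the argument above applies with an error of $o(1)$.

The posterior covariance of the first $m$ coordinates is $\{1+o_P(1)\}I/(2n)$. Hence
$$|u^T(\beta-\beta')|/\operatorname{se}(u)=\{1+o_P(1)\}\chi_m .$$
Since $\mathbf P(\chi_m\ge\sqrt m/10)\ge0.9$, the length bound holds with probability at least $0.7-o(1)$ on average over the prior. It therefore holds with probability above $1/2$ at some $\beta$. ∎
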